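# A short computation of the Picard group of the moduli of $G$-bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex curve of genus $g$ and $G$ an almost simple complex group. The principal $G$-bundles on $X$ form an algebraic stack, and the semi-stable ones have a projective moduli space. Both have one connected component for each $\delta\in\pi_1(G)$, written $\mathcal M_G^\delta$ and $M_G^\delta$ respectively. The stack $\mathcal M_G^\delta$ is covered by a twisted stack of bundles under the universal cover $\widetilde G$, recalled in (1.1). When $G$ is classical, the standard representation of $\widetilde G$ defines a determinant bundle $\mathcal D$ on this twisted stack.

The purpose of this note is to give a short proof of the following theorem of Beauville, Laszlo and Sorger [B-L-S].

**Theorem.—** *Let $G$ be $\mathbf{PGL}_r$ $(r\ge2)$, $\mathbf{PSp}_{2l}$ $(l\ge 1)$ or $\mathbf{PSO}_{2l}$ $(l\ge3)$, and let $\delta\in\pi_1(G)$. Let $\varepsilon$ be $1$ or $2$ according as the rank of $G$ is even or odd.*

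a) *Assume $g\ge1$. Then $\operatorname{Pic}(\mathcal M_G^\delta)$ has torsion subgroup isomorphic to $H^1(X,\pi_1(G))$. Modulo torsion it is infinite cyclic, with generator $\mathcal D^r$ for $\mathbf{PGL}_r$ and $\mathcal D^{\varepsilon}$ for the other groups.*

b) *Assume $g\ge2$. Then $\operatorname{Pic}(M_G^\delta)$ is infinite cyclic, with generator $\mathcal D^{r\varepsilon}$ for $\mathbf{PGL}_r$ and $\mathcal D^{2\varepsilon}$ for the other groups.*

Here "with generator $\mathcal D^n$" means that some generator pulls back to $\mathcal D^n$. The bounds on $g$ and $l$ are not spelled out in the original statement, but they are needed. In genus $0$ the bundle $\mathcal D$ itself descends to the neutral component for $\mathbf{PGL}_r$. In genus $1$ the space $M^\delta_{\mathbf{PGL}_r}$ is a point when $\delta$ is a generator. The group $\mathbf{PSO}_4$ has two simple factors, which gives rank $2$.

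Part a) has been extended to other groups by Laszlo [L], Teleman [T], and Biswas and Hoffmann [B-H], by descent under group stacks or by topological and analytic methods. The moduli space has been treated for all simply connected groups by Boysal and Kumar [B-K]. For b) we know only the original proof, which goes through the groups and their components one at a time. It uses theta groups, equivariant resolution with the holomorphic Lefschetz formula, the theta map to $|r\Theta|$, and the Hecke correspondence.

We replace all this by one family of flat bundles. Let $T$ be a compact maximal torus and $w$ an element of the Weyl group with finitely many fixed points on $T$. We let the monodromy on one handle of $X$ vary in $T^2$, and use a second handle to produce the degree $\delta$. This gives a $w$-invariant map $T^2\to M_G^\delta$. Two squares in $T^2$ close up to a sphere in $T^2/w$, and a line bundle has integral degree on that sphere. This condition (Prop. 5.3) does not involve $\delta$, and it determines the generator in every case. It also settles the case of the half-spin groups, left open in [B-L-S].

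What is new is in Part II. Part I shortens the original argument for a). The twisted stack and its uniformization, the use of pfaffians and Dynkin indices, and the restriction to Jacobians all come from [B-L-S]. The torsor in Prop. 1.4 is that of [L], and the integrality condition of Prop. 2.3 is known from [T] and [B-H]; see also [K]. In Part II, the idea of comparing with genus one through unitary representations is due to [B-K], and the pairs $(u,a)$ are almost commuting pairs in the sense of [B-F-M]. For $w=-1$, Prop. 5.3 is a topological form of a classical fact: a line bundle pulled back from a Kummer variety has even class [Mu].

The results we quote are stated in (1.2) and (4.1). No result of [B-L-S] is used.

## Notation

The curve $X$ is smooth, projective and connected, of genus $g\ge1$. We fix $p\in X$ and put $X^*=X\smallsetminus p$. Let $J$ be the Jacobian of $X$. We choose generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\pi_1(X)$ with the usual relation. Unitary monodromy along them identifies $J$ with $(\mathbf R/\mathbf Z)^{2g}$, with coordinates $s_i,t_i$. We orient the generators so that the theta divisor has class $\theta=\sum ds_i\wedge dt_i$.

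Except in §3 and §6, $G$ is any almost simple group. We write $G=\widetilde G/Z$ with $Z=\pi_1(G)$, fix $\delta\in Z$, and put $\mathcal M=\mathcal M_G^\delta$ and $M=M_G^\delta$. The bundles in $\mathcal M$ are said to have degree $\delta$.

Let $K$ be a maximal compact subgroup of $G$, let $T=\mathfrak t/\Lambda$ be a maximal torus of $K$, and let $e:\mathfrak t\to T$ be the projection. Thus $\Lambda$ is the cocharacter lattice of the complex torus $T_{\mathbf C}$. The corresponding torus for $\widetilde G$ is $\widetilde T=\mathfrak t/\widetilde\Lambda$, and $Z=\Lambda/\widetilde\Lambda$.

A representation $U$ of $\widetilde G$ with weights $\psi_1,\dots,\psi_N$ defines a Weyl-invariant form $\langle v,v'\rangle_U=\sum\psi_i(v)\psi_i(v')$ on $\mathfrak t$. We fix a nontrivial irreducible representation $V$, the standard one if $G$ is classical, and write $\langle\ ,\ \rangle$ for its form. Since $G$ is almost simple,
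$$\langle\ ,\ \rangle_U=k_U\,\langle\ ,\ \rangle\qquad\text{with }k_U\in\mathbf Q .$$

The determinant bundle of a family $E$ of vector bundles on $X$ is $(\det R\Gamma(X,E))^{-1}$. We write $\mathcal D_U$ for that of the family associated with $U$ and a universal principal bundle.

# Part I: The moduli stack

## 1. The twisted stack $\widetilde{\mathcal M}$

(1.1) Embed $Z$ in a complex torus $S$ and put $\widehat G=(\widetilde G\times S)/Z$. The homomorphism $\det:\widehat G\to S/Z$ has kernel $\widetilde G$, and there is a central extension
$$1\to Z\to\widehat G\to G\times S/Z\to1 .$$
Choose an element of $\Lambda$ of class $\delta$, lift it to a cocharacter $\nu$ of $\widehat G$, and let $P_0$ be the $\widehat G$-bundle $\nu(\mathcal O_X(p))$. The twisted stack $\widetilde{\mathcal M}$ classifies $\widehat G$-bundles $P$ with an isomorphism $\det P\cong\det P_0$. For $G=\mathbf{PGL}_r$ and $S=\mathbf G_m$, these are vector bundles with fixed determinant.

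If $Q$ is a $G$-bundle, the obstruction in $H^2(X,Z)=Z$ to lifting $(Q,\det P_0)$ to $\widehat G$ vanishes exactly when $Q$ has degree $\delta$. Hence we have a surjective morphism $\pi:\widetilde{\mathcal M}\to\mathcal M$. We extend $V$ to $\widehat G$ by extending to $S$ the character by which $Z$ acts, and put $\mathcal D=\mathcal D_V\in\operatorname{Pic}(\widetilde{\mathcal M})$.

(1.2) Let $z$ be a local coordinate at $p$. Put $L\widetilde G=\widetilde G(\mathbf C((z)))$, $L^+\widetilde G=\widetilde G(\mathbf C[[z]])$, $L_X\widetilde G=\widetilde G(\mathcal O(X^*))$ and $\mathcal Q=L\widetilde G/L^+\widetilde G$, all viewed as ind-schemes. We use the following facts.

*a*) Families of bundles on $X$ are obtained by gluing families on $X^*$ and on the formal disc at $p$. A $\widetilde G$-bundle on $X\times B$ is trivial on $X^*\times B$, locally for the étale topology of $B$ ([D-S]; [L-S], §3).

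*b*) The ind-scheme $\mathcal Q$ is an increasing union of integral projective varieties, and $\operatorname{Pic}(\mathcal Q)\cong\mathbf Z$ ([K-N-R], [L-S]).

*c*) Every character of $L_X\widetilde G$ is trivial ([L-S], Cor. 5.2).

*d*) The determinant bundle on the stack of $\mathbf{SO}_N$-bundles has a square root, the pfaffian ([L-S], §7). Hence $\mathcal D_U$ has a square root on $\mathcal M$ for every orthogonal representation $U$ of $G$.

**Lemma 1.3.—** *One has $H^0(\widetilde{\mathcal M},\mathcal O)=\mathbf C$, and $\operatorname{Pic}(\widetilde{\mathcal M})$ embeds in $\mathbf Z$.*

*Proof*: The bundle $P_0$ is glued from the trivial bundles on $X^*$ and on the disc by $\zeta=\nu(z)^{-1}$. So $\det P_0$ is trivialized on both pieces, and a family in $\widetilde{\mathcal M}(B)$ is reduced to $\widetilde G$ on each of them.

Work étale locally on $B$. The $\widetilde G$-bundle on the disc is then trivial. Correcting its trivialization by $\zeta$ shows that the $\widetilde G$-bundle on $X^*\times B$ is trivial on the punctured disc. It therefore extends to a $\widetilde G$-bundle on $X\times B$, and is trivial on $X^*\times B$ by (1.2 *a*).

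The gluing function has the same determinant as $\zeta$, so it is $\zeta h$ with $h\in L\widetilde G$, and every $h$ occurs. Changing the two trivializations replaces $h$ by $(\zeta^{-1}\gamma\zeta)\,h\,\gamma^+$, with $\gamma\in L_X\widetilde G$ and $\gamma^+\in L^+\widetilde G$. Thus $\widetilde{\mathcal M}$ is the quotient stack of $\mathcal Q$ by an action of $L_X\widetilde G$.

By (1.2 *b*), functions on $B\times\mathcal Q$ come from $B$. This gives the first assertion. It also shows that a linearization of $\mathcal O_{\mathcal Q}$ is a character of $L_X\widetilde G$. By (1.2 *c*), the map $\operatorname{Pic}(\widetilde{\mathcal M})\to\operatorname{Pic}(\mathcal Q)\cong\mathbf Z$ is injective. ∎

**Proposition 1.4.—** *The torsion subgroup of $\operatorname{Pic}(\mathcal M)$ is the kernel of $\pi^*$. It is isomorphic to the character group of $H:=H^1(X,Z)$, hence to $H$.*

*Proof*: A family in $\mathcal M(B)$ lifts to $\widetilde{\mathcal M}$ étale locally on $B$, by proper base change, since the obstruction vanishes on each fibre. Two lifts differ by a $Z$-bundle on $X\times B$, which locally on $B$ comes from $X$. The automorphism group of a lift is $Z$. So the isomorphism classes of lifts form an $H$-torsor $\mathcal M'\to\mathcal M$, and $\widetilde{\mathcal M}$ is a $Z$-gerbe over $\mathcal M'$.

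For a character $\chi$ of $H$, let $\mathcal L_\chi$ be the line bundle associated with this torsor and $\chi$. Then $\pi^*\mathcal L_\chi$ is trivial and $\pi_*\mathcal O=\bigoplus_\chi\mathcal L_\chi^{-1}$. If $\pi^*\mathcal L$ is trivial, Lemma 1.3 gives
$$\bigoplus_\chi H^0(\mathcal M,\mathcal L\otimes\mathcal L_\chi^{-1})=H^0(\widetilde{\mathcal M},\pi^*\mathcal L)\cong\mathbf C .$$
So $\mathcal L\otimes\mathcal L_\chi^{-1}$ has a nonzero section for exactly one $\chi$. That section vanishes nowhere, since it pulls back to a nonzero constant. Hence $\chi\mapsto\mathcal L_\chi$ is an isomorphism onto $\operatorname{Ker}\pi^*$. This finite group is the whole torsion subgroup, because $\operatorname{Pic}(\widetilde{\mathcal M})$ is torsion-free. ∎

## 2. The level of a line bundle

(2.1) Monodromy identifies the abelian variety $J\otimes\Lambda$ with $\operatorname{Hom}(\pi_1(X),T)=T^{2g}$. We view $T^2$ as the subtorus of points $(x,y,1,\dots,1)$. It carries the translation-invariant $2$-form
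$$\omega\big((v_1,v_2),(v_1',v_2')\big)=\langle v_1,v_2'\rangle-\langle v_2,v_1'\rangle .$$
Let $\mathcal P$ be the Poincaré bundle on $X\times J$, trivial along $\{p\}\times J$. A weight $\psi:\Lambda\to\mathbf Z$ defines a morphism $J\otimes\Lambda\to J$, and by pull-back a line bundle $\mathcal P_\psi$ on $X\times(J\otimes\Lambda)$.

**Lemma 2.2.—** *Let $U$ be a representation of $G$ with weights $\psi_1,\dots,\psi_N$, and let $n_1,\dots,n_N$ be integers. The determinant bundle of the family $\bigoplus\mathcal P_{\psi_i}(n_ip)$ has class $k_U[\omega]$ in $H^2(T^2,\mathbf R)$.*

*Proof*: The determinant bundle of $\mathcal P(np)$ has class $\theta$ for every $n$, so the class in question is $\sum\psi_i^*\theta$. On $T^2$ this is $\sum d\psi_i(x)\wedge d\psi_i(y)=k_U\,\omega$. ∎

**Proposition 2.3.—** a) *There is an injective homomorphism $k:\operatorname{Pic}(\widetilde{\mathcal M})\to\mathbf Q$ such that $k(\mathcal D_U)=k_U$ for every representation $U$ of $\widehat G$. In particular $k(\mathcal D)=1$.*

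b) *If $\mathcal L\in\operatorname{Pic}(\mathcal M)$, then $k(\pi^*\mathcal L)\,\langle\lambda,\mu\rangle\in\mathbf Z$ for all $\lambda,\mu\in\Lambda$.*

*Proof*: The $\mathcal P_\psi$ are associated with a $T_{\mathbf C}$-bundle on $X\times(J\otimes\Lambda)$. Multiply it by the image of $\nu(\mathcal O_X(p))$ and extend the structure group to $G$. This gives a morphism $j:J\otimes\Lambda\to\mathcal M$. The same construction for $\widetilde\Lambda$, with the product taken in the maximal torus of $\widehat G$, gives $\tilde\jmath:J\otimes\widetilde\Lambda\to\widetilde{\mathcal M}$. The morphism $\pi\tilde\jmath$ is the composite of $j$ with the isogeny $J\otimes\widetilde\Lambda\to J\otimes\Lambda$.

For $\mathcal N\in\operatorname{Pic}(\widetilde{\mathcal M})$, let $c(\mathcal N)$ be the class of $\tilde\jmath^{\,*}\mathcal N$ in $H^2(\widetilde T^2,\mathbf R)=H^2(T^2,\mathbf R)$. Lemma 2.2, applied to $\widetilde G$, gives $c(\mathcal D_U)=k_U[\omega]$. In particular $c(\mathcal D)=[\omega]\ne0$. Since $\operatorname{Pic}(\widetilde{\mathcal M})$ embeds in $\mathbf Z$, the map $c$ is injective and $c(\mathcal N)=k(\mathcal N)[\omega]$ with $k(\mathcal N)\in\mathbf Q$. This proves a).

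In b), $k(\pi^*\mathcal L)[\omega]$ is the class of $j^*\mathcal L$ on $T^2$, so it is integral. The integral of $\omega$ over the closed surface $(s,t)\mapsto(e(s\lambda),e(t\mu))$, with $s,t\in\mathbf R/\mathbf Z$, is $\langle\lambda,\mu\rangle$. ∎

(2.4) We call $k(\pi^*\mathcal L)$ the *level* of $\mathcal L\in\operatorname{Pic}(\mathcal M)$. By Prop. 1.4 and 2.3, the level embeds $\operatorname{Pic}(\mathcal M)/\text{torsion}$ in $\mathbf Q$. A line bundle has level $n\in\mathbf Z$ if and only if it pulls back to $\mathcal D^n$. It remains to see which levels occur.

## 3. The Picard group of $\mathcal M$ for the classical adjoint groups

(3.1) Let $n=\dim V$. The weights of $V$ add up to zero, so expanding squares gives
$$k_{V\otimes V^*}=2n,\qquad k_{V^{\otimes m}}=mn^{m-1},\qquad k_{\mathsf S^2V}=n+2,\qquad k_{\wedge^2V}=n-2 .$$

For $\mathbf{PGL}_r$, the space $\mathfrak t$ is the hyperplane $\sum v_i=0$ of $\mathbf R^r$, and $\langle v,v'\rangle=\sum v_iv_i'$. We put
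$$\lambda_0=(1,0,\dots,0)-\tfrac1r(1,\dots,1),\qquad \mu_0=(1,-1,0,\dots,0).$$
For $\mathbf{PSp}_{2l}$ and $\mathbf{PSO}_{2l}$ we have $\mathfrak t=\mathbf R^l$ and $\langle v,v'\rangle=2\sum v_iv_i'$. We put
$$\lambda_0=(\tfrac12,\dots,\tfrac12),\qquad\mu_0=(1,0,\dots,0).$$
In all cases $\lambda_0,\mu_0\in\Lambda$ and $\langle\lambda_0,\mu_0\rangle=1$. The number $\langle\lambda_0,\lambda_0\rangle$ is $(r-1)/r$ for $\mathbf{PGL}_r$ and $l/2$ for the other groups.

(3.2) *Proof of part* a) *of the Theorem*: The torsion is given by Prop. 1.4. Let $k$ be the level of a line bundle on $\mathcal M$. By Prop. 2.3 b), both $k$ and $k\langle\lambda_0,\lambda_0\rangle$ are integers. So $k$ is a multiple of $r$ for $\mathbf{PGL}_r$, and of $\varepsilon$ for the other groups.

Conversely, $V\otimes V^*$ is an orthogonal representation of $\mathbf{PGL}_r$, so (1.2 *d*) gives a line bundle of level $r$. For the other groups, $\mathsf S^2V$ and $\wedge^2V$ are orthogonal representations of $G$. They give the levels $l+1$ and $l-1$, whose greatest common divisor is $\varepsilon$. ∎

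# Part II: The moduli space

## 4. Flat bundles

(4.1) From now on $g\ge2$. We use the following facts.

*a*) The morphism $\varphi:\mathcal M^{ss}\to M$ from the semi-stable locus satisfies $\varphi_*\mathcal O=\mathcal O$, as $M$ is constructed as a good quotient. A representation $U$ of $G$ preserves semi-stability and induces a morphism $M\to M_{\mathbf{SL}(U)}$ [R2].

*b*) The determinant bundle descends to $M_{\mathbf{SL}_N}$ [D-N].

*c*) For $x,y\in K$, let $[x,y]\in\widetilde G$ be the commutator of lifts of $x$ and $y$. The flat $G$-bundle $Q_\rho$ defined by $\rho:\pi_1(X)\to K$ is semi-stable. Its degree is $\prod[\rho(\alpha_i),\rho(\beta_i)]\in Z$, or the inverse, depending on conventions. Its moduli point depends continuously on $\rho$ ([N-S], [R1], [R2]).

A bundle outside $\mathcal M^{ss}$ comes from a bundle $F$ under a parabolic subgroup $\Pi\ne G$ with $\deg\operatorname{ad}F>0$. At such an $F$ the stack of $\Pi$-bundles has dimension
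$$(g-1)\dim\Pi-\deg\operatorname{ad}F\ \le\ \dim\mathcal M-2 .$$
Since $\mathcal M$ is smooth, it follows that $\operatorname{Pic}(\mathcal M)=\operatorname{Pic}(\mathcal M^{ss})$. By *a*) and the projection formula, $\varphi^*$ is injective. So $\operatorname{Pic}(M)$ *is a subgroup of* $\operatorname{Pic}(\mathcal M)$. By *a*) and *b*), *it contains $\mathcal D_U$ for every representation $U$ of $G$.*

(4.2) Let $w$ be an element of the Weyl group which is *elliptic*, meaning that $1-w$ is invertible on $\mathfrak t$. Coxeter elements are elliptic. Let $a\in K$ be a representative of $w$. The group $T^w$ of elements of $T$ commuting with $a$ consists of the $e(v)$ with $v-wv\in\Lambda$. For such a $v$, the commutator $[e(v),a]$ is the class of $v-wv$ in $\Lambda/\widetilde\Lambda=Z$. Since $1-w$ is invertible, *the map $x\mapsto[x,a]$ from $T^w$ to $Z$ is surjective.*

By (4.1 *c*) we can therefore choose $u\in T^w$ such that $Q_\rho$ has degree $\delta$ whenever $\rho$ sends one pair $(\alpha_j,\beta_j)$ to $(u,a)$ and all other generators into $T$. Any such assignment is a homomorphism, because $u$ and $a$ commute in $K$.

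**Proposition 4.3.—** *The group $\operatorname{Pic}(M)$ is torsion-free, hence infinite cyclic.*

*Proof*: Suppose that the line bundle $\mathcal L_\chi$ of Prop. 1.4 comes from $M$. Then the automorphisms of a semi-stable bundle act trivially on the corresponding fibre of $\mathcal L_\chi$.

Let $\rho:\pi_1(X)\to K$ have degree $\delta$ and commute with $a$, so that $a$ defines an automorphism of $Q_\rho$. Let $P$ be a lift of $Q_\rho$ to $\widetilde{\mathcal M}$. The local automorphisms of $P$ with determinant $1$ are the sections of $Q_\rho\times^G\widetilde G$, where $G$ acts by conjugation. Those which lie above $a$ form a $Z$-bundle on $X$. Its fibre is the set of lifts of $a$ to $\widetilde G$, and its monodromy is conjugation by $\rho$. So its class in $H=\operatorname{Hom}(\pi_1(X),Z)$ is
$$h_\rho:\gamma\mapsto[\rho(\gamma),a].$$
Up to inversion, this $Z$-bundle is the difference between the lift $P$ and its transform by $a$. Thus $a$ acts on the fibre of $\mathcal M'\to\mathcal M$ by $h_\rho^{\pm1}$, and therefore $\chi(h_\rho)=1$.

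Given $i$, choose $j\neq i$. Let $\rho$ send $(\alpha_j,\beta_j)$ to $(u,a)$, the pair $(\alpha_i,\beta_i)$ to any $(x,y)\in T^w\times T^w$, and the other generators to $1$. Divide $h_\rho$ by its value for $x=y=1$. We find that $\chi$ kills the homomorphism with values $[x,a]$ and $[y,a]$ on $\alpha_i$ and $\beta_i$, and $1$ on the other generators. By (4.2) these homomorphisms generate $H$. Hence $\chi=1$. ∎

The space $M$ is even simply connected [B-M-P], but we do not need this.

## 5. An integrality condition

(5.1) Keep the notation of (4.2). Let $f:T^2\to M$ be the continuous map which sends $(x,y)$ to the flat bundle with monodromy
$$(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)\longmapsto(x,y,u,a,1,\dots,1).$$
Conjugation by $a$ fixes $u$ and $a$, and sends $(x,y)$ to $(wx,wy)$. Hence $f\circ w=f$, where $w$ acts diagonally on $T^2$.

**Lemma 5.2.—** *If $\mathcal L\in\operatorname{Pic}(M)$ has level $k$, then $f^*c_1(\mathcal L)=k[\omega]$ in $H^2(T^2,\mathbf R)$.*

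*Proof*: Both sides are additive in $\mathcal L$, and $\operatorname{Pic}(M)$ has rank one. So we may assume $\mathcal L=\mathcal D_U$ for a nontrivial representation $\sigma:G\to\mathbf{SL}(U)$, which we take to be unitary on $K$.

The matrices $\sigma(u)$ and $\sigma(a)$ commute, so they lie in a common maximal torus of $\mathbf{SU}(U)$. Join them to $1$ by paths $u_t$ and $a_t$ in that torus. The unitary representations $(\sigma(x),\sigma(y),u_t,a_t,1,\dots,1)$ define a homotopy of maps $T^2\to M_{\mathbf{SL}(U)}$. It starts at the composite of $f$ with $M\to M_{\mathbf{SL}(U)}$. It ends at the restriction to $T^2$ of the morphism $J\otimes\Lambda\to M_{\mathbf{SL}(U)}$ given by the family $\bigoplus\mathcal P_{\psi_i}$. By Lemma 2.2, the class is $k_U[\omega]$. ∎

**Proposition 5.3.—** *Let $k$ be the level of a line bundle on $M$, and let $w$ be elliptic. If $v\in\mathfrak t$ satisfies $v-wv\in\Lambda$, then $k\langle v,\mu\rangle\in\mathbf Z$ for all $\mu\in\Lambda$.*

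*Proof*: Write $\mu=v'-wv'$. Consider in $T^2$ the two squares
$$C(s,t)=\big(e(sv),\,e(tv')\big),\qquad C'(s,t)=\big(e(sv),\,e(t\,wv')\big),\qquad0\le s,t\le1 .$$
They have the same sides $t=0$ and $t=1$, because $e(wv')=e(v')$. The sides $s=0$ and $s=1$ of $C'$ are the images under $w$ of those of $C$, because $w$ fixes $e(0)$ and $e(v)$. Therefore
$$\partial(C-C')=E-wE,\qquad\text{where }E=C(1,\cdot)-C(0,\cdot).$$

Let $c$ be an integer-valued singular cocycle on $M$ representing the Chern class of the line bundle. By Lemma 5.2 there is a real $1$-cochain $b$ on $T^2$ such that $f^*c-k\omega=db$ on smooth chains. The left side is $w$-invariant, so after averaging over the powers of $w$ we may assume that $b$ is $w$-invariant. Then $db(C-C')=b(E-wE)=0$. Hence
$$k\langle v,\mu\rangle=k\langle v,v'\rangle-k\langle v,wv'\rangle=k\int_{C-C'}\omega=(f^*c)(C-C')\in\mathbf Z .\qquad∎$$

**Corollary 5.4.—** *Let $k$ be the level of a line bundle on $M$, and let $\lambda,\mu\in\Lambda$.*

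a) *The integer $k\langle\lambda,\lambda\rangle$ is even.*

b) *If the Weyl group contains $-1$, the integer $k\langle\lambda,\mu\rangle$ is even.*

*Proof*: For a), take any elliptic $w$ and write $\lambda=v-wv$. Since $w$ is an isometry,
$$\langle\lambda,\lambda\rangle=2\langle v,v\rangle-2\langle v,wv\rangle=2\langle v,\lambda\rangle .$$
For b), take $w=-1$ and $v=\lambda/2$. ∎

## 6. The Picard group of $M$ for the classical adjoint groups

(6.1) *Proof of part* b) *of the Theorem*: By Prop. 4.3 and (2.4), it is enough to find the levels $k$ of the line bundles on $M$. They are integers by (3.2), and they include $k_U$ for every representation $U$ of $G$ by (4.1).

Let $G=\mathbf{PGL}_r$. By (3.2) we have $k=rm$ with $m\in\mathbf Z$. By Cor. 5.4 a), $k\langle\lambda_0,\lambda_0\rangle=m(r-1)$ is even, so $m$ is even when $r$ is even. Thus $r\varepsilon$ divides $k$. Conversely, the representations $V\otimes V^*$ and $V^{\otimes r}$ of $G$ give the levels $2r$ and $r^r$, whose greatest common divisor is $r\varepsilon$.

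Let $G=\mathbf{PSp}_{2l}$ or $\mathbf{PSO}_{2l}$. If $l$ is odd, $k\langle\lambda_0,\lambda_0\rangle=kl/2$ is even by Cor. 5.4 a), so $4$ divides $k$. If $l$ is even, the Weyl group contains $-1$, so $k=k\langle\lambda_0,\mu_0\rangle$ is even by Cor. 5.4 b). Thus $2\varepsilon$ divides $k$. Conversely, $\mathsf S^2V$ and $\wedge^2V$ give the levels $2l+2$ and $2l-2$, whose greatest common divisor is $2\varepsilon$. ∎

*Remark* 6.2.— Let $G$ be a half-spin quotient of $\mathbf{Spin}_{2l}$, with $l$ even and $l\ge6$. Then $\operatorname{Pic}(M_G^\delta)$ *is generated by $\mathcal D^2$ for both values of $\delta$.* For the neutral component this is stated in [B-L-S], Remark 9.4, when $4\nmid l$, and left open when $4\mid l$.

Indeed, in the coordinates of (3.1), $\Lambda$ is generated by $\lambda_0$ and the integer vectors with even sum. The element
$$w(v_1,\dots,v_l)=(-v_2,v_1,-v_4,v_3,-v_5,\dots,-v_l)$$
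changes an even number of signs, so it lies in the Weyl group, and it is elliptic. Take $v=(0,\frac12,0,\frac12,\frac14,\dots,\frac14)$ and $\mu=(1,0,0,0,1,0,\dots,0)$. Then $v-wv=\lambda_0$ and $\langle v,\mu\rangle=\frac12$. By Prop. 5.3 every level is an even integer. The level $2$ is obtained from $\mathsf S^2V$ and $\wedge^2V$ as above.
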